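# A short proof of the relative end formula for the action of a relative center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a $\mathcal V$-central finite tensor category and $\mathcal M$ a $\mathcal C$-module category. Bortolussi, Mejía Castaño and Mombelli proved that the action functor $\mathcal C\to\operatorname{End}_{\mathcal V}(\mathcal M)$ has a right adjoint given by a relative end, and that this lifts to a right adjoint of $\mathcal Z^{\mathcal V}(\mathcal C)\to\mathcal C^*_{\mathcal M}$. We prove both statements directly from the definitions, under weaker hypotheses. The longest computation in the original proof reduces to the fact that the counit is a module transformation. The original theorem also asserts that the adjoint is exact. We show that this clause is false, even for $\mathcal M=\mathcal C$, and prove a corrected version.

## 1. Introduction

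### Setting

Let $\mathcal C$ be a finite tensor category over an algebraically closed field $\Bbbk$. Let $\mathcal M$ be a finite left $\mathcal C$-module category, with action right exact in each variable. Let $\mathcal V$ be a rigid monoidal category and $G:\mathcal V\to\mathcal Z(\mathcal C)$ a strong monoidal functor. In [BMM], $\mathcal V$ is moreover a finite braided tensor category and $G$ is braided, faithful and right exact. We assume this only in Section 5.

We suppress coherence isomorphisms and write tensor products and actions by juxtaposition. An object also denotes its identity morphism. We write $V$ for $G(V)$, and $s_{V,X}:VX\to XV$ for its half-braiding. The *relative center* $\mathcal Z^{\mathcal V}(\mathcal C)$ is the full subcategory of those $(Z,t)\in\mathcal Z(\mathcal C)$ with $t_V=s_{V,Z}^{-1}$ for all $V\in\mathcal V$.

We use two bijections. *Transposition* is the defining bijection $\operatorname{Hom}(X,\underline{\operatorname{Hom}}(M,N))\cong\operatorname{Hom}(XM,N)$. *Bending* is the duality bijection, available in any module category:
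$$b:\operatorname{Hom}(L,XN)\xrightarrow{\ \sim\ }\operatorname{Hom}(X^*L,N),\qquad b(g)=(\mathrm{ev}_XN)\circ(X^*g).$$

Let $\operatorname{End}_{\mathcal V}(\mathcal M)$ be the category of $\mathcal V$-module endofunctors $(F,d)$, where $d_{V,M}:F(VM)\to VF(M)$. We call its morphisms *$\mathcal V$-linear* and denote its Hom spaces by $\operatorname{Nat}_{\mathcal V}$. There are two monoidal action functors:
$$\rho:\mathcal C\to\operatorname{End}_{\mathcal V}(\mathcal M),\qquad X\mapsto(M\mapsto XM,\ s_{V,X}^{-1}M),$$
$$\Phi:\mathcal Z^{\mathcal V}(\mathcal C)\to\operatorname{End}_{\mathcal C}(\mathcal M)=\mathcal C^*_{\mathcal M},\qquad (Z,t)\mapsto(M\mapsto ZM,\ t_XM).$$
Thus a natural transformation $\theta:\rho(X)\to F$ is $\mathcal V$-linear exactly when
$$d_{V,M}\circ\theta_{VM}\circ(s_{V,X}M)=V\theta_M\qquad\text{for all }V,M.\tag{1}$$

The *prebalancing* of [BMM] is the isomorphism
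$$\beta^V_{M,N}:\underline{\operatorname{Hom}}(M,F(VN))\to\underline{\operatorname{Hom}}(V^*M,F(N))$$
defined by its effect on transposes. Composition with $\beta^V_{M,N}$ sends $f:XM\to F(VN)$ to
$$b(d_{V,N}\circ f)\circ(s_{V^*,X}^{-1}M):XV^*M\to F(N).\tag{2}$$
A *balanced wedge* is a dinatural family $\pi_M:X\to\underline{\operatorname{Hom}}(M,F(M))$ satisfying
$$\underline{\operatorname{Hom}}(\mathrm{ev}_VM,F(M))\circ\pi_M=\beta^V_{VM,M}\circ\pi_{VM}\qquad\text{for all }V,M.\tag{3}$$
The *relative end* $\oint$ of [BM] is, by definition, the universal balanced wedge.

### The theorem

**Theorem 1.**

**(A)** *For every $F\in\operatorname{End}_{\mathcal V}(\mathcal M)$ the relative end*
$$\bar\rho(F)=\oint_{M\in\mathcal M}\big(\underline{\operatorname{Hom}}(M,F(M)),\beta\big)$$
*exists, and $\bar\rho$ is right adjoint to $\rho$.*

**(B)** *Let $(F,c)$ be a $\mathcal C$-module endofunctor, regarded as a $\mathcal V$-module functor by restriction. Put $E=\bar\rho(F)$, with counit $e:\rho(E)\to F$. There is a unique half-braiding $\tau_X:EX\to XE$ such that*
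$$(Xe_M)\circ(\tau_XM)=c_{X,M}\circ e_{XM}\qquad\text{for all }X,M.\tag{4}$$
*The object $\Psi(F)=(E,\tau)$ lies in $\mathcal Z^{\mathcal V}(\mathcal C)$, and $\Psi$ is right adjoint to $\Phi$.*

No exactness is required of $F$. Since each $\rho(X)$ is exact, both adjunctions restrict to the subcategories of right exact functors.

### Previous work

For $\mathcal V=\mathrm{vect}$ the theorem is due to Shimizu [Sh1, §3]; see also [FS]. In that case $\Psi(\mathrm{Id})$ is Davydov's full center [Da]. Laugwitz and Walton [LW] introduced its relative version.

For general $\mathcal V$, part (A) is [BMM, Theorem 4.4(1)], the theorem displayed in the introduction of that paper. Part (B) is [BMM, Theorem 4.10] together with the adjunction announced in its abstract. I know of no other proof in this generality.

The proof of (A) in [BMM] obtains an adjoint abstractly from the exactness of $\rho$. It then identifies the adjoint using three prebalancings and three results on relative ends from [BM]. The proof of (B) makes $\bar\rho$ a bimodule functor, applies the center 2-functor, and identifies $\mathcal C^*_{\mathcal M}$ with a subcategory of $\mathcal Z_{\mathcal C}(\operatorname{End}_{\mathcal V}(\mathcal M))$. It then checks the centralizer condition by a long computation with $\beta$, which the authors describe as cumbersome.

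### What is new

1. **A direct construction.** We obtain $\bar\rho(F)$ as a maximal subobject of a single internal Hom. We use no adjoint functor theorem, no abelian structure on $\operatorname{End}_{\mathcal V}(\mathcal M)$, and no result about relative ends.
2. **A one-line proof of the centralizer condition.** Equation (1) for $\theta=e$ is equation (4) for $X=V$, with $s_{V,E}^{-1}$ in place of $\tau_V$. Neither $\beta$ nor the internal Hom appears in our proof of (B).
3. **A correction.** The further assertion [BMM, Theorem 4.4(2)], that $\bar\rho$ is always exact, is false. Section 5 gives counterexamples and determines when it holds if $\mathcal Z(\mathcal V)$ is semisimple.

Sections 2 and 3 contain the whole proof of Theorem 1 and rely on no cited result. The individual devices are familiar. Lemma 2 is the kind of mate calculation behind [BM, Proposition 4.2]. Lemma 3 is a finite-length form of the subobject argument in Freyd's special adjoint functor theorem. Lemma 4 is a projection formula (compare [FLP]). Arguing from the universal property of the counit follows Davydov [Da].

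## 2. Proof of (A)

Fix $(F,d)\in\operatorname{End}_{\mathcal V}(\mathcal M)$.

**Lemma 2.** *A family $\pi_M:X\to\underline{\operatorname{Hom}}(M,F(M))$ is a balanced wedge if and only if its transposes $\theta_M:XM\to F(M)$ form a $\mathcal V$-linear transformation $\rho(X)\to F$.*

*Proof.* Dinaturality of $\pi$ transposes to naturality of $\theta$. By (2), condition (3) transposes to
$$\theta_M\circ(X\,\mathrm{ev}_VM)=b(d_{V,M}\circ\theta_{VM})\circ(s_{V^*,X}^{-1}VM).$$
Precompose with the isomorphism $s_{V^*V,X}M=(s_{V^*,X}VM)\circ(V^*s_{V,X}M)$. Since $\mathrm{ev}_V$ is a morphism in $\mathcal Z(\mathcal C)$, the left side becomes $\theta_M\circ(\mathrm{ev}_VXM)=b(V\theta_M)$. The right side becomes $b\big(d_{V,M}\circ\theta_{VM}\circ(s_{V,X}M)\big)$. As $b$ is bijective, (3) is equivalent to (1). ∎

**Lemma 3.** *There are $E\in\mathcal C$ and a $\mathcal V$-linear $e:\rho(E)\to F$ such that every $\mathcal V$-linear $\theta:\rho(X)\to F$ equals $e\circ\rho(g)$ for a unique $g:X\to E$.*

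*Proof.* Choose $P\in\mathcal M$ such that every object is a quotient of some $P^{\oplus n}$. Put $H=\underline{\operatorname{Hom}}(P,F(P))$. For a $\mathcal V$-linear $\theta:\rho(X)\to F$, let $\hat\theta:X\to H$ be the transpose of $\theta_P$.

The map $\hat\theta$ determines $\theta$. Indeed, $\theta_M\circ(Xf)=F(f)\circ\theta_P$ for all $f:P\to M$, and the maps $Xf$ are jointly epic.

Call a subobject of $H$ *admissible* if its inclusion is of the form $\hat\theta$. We claim that the image of every $\hat\theta$ is admissible. Write $\hat\theta=i\circ q$ with $q$ epic and $i$ monic, and let $j=\ker q$. Then $\hat\theta\circ j=0$, so $\theta\circ\rho(j)=0$ by the previous paragraph. Since $qM$ is the cokernel of $jM$, we can write $\theta_M=\theta'_M\circ(qM)$. Naturality and (1) for $\theta'$ follow from those for $\theta$ by cancelling the epimorphisms $qM$ and $VqM$. Cancelling $q$ gives $\widehat{\theta'}=i$, which proves the claim.

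Now let $\hat e:E\hookrightarrow H$ be an admissible subobject of maximal length. Given $\theta$, apply the claim to $(e,\theta):\rho(E\oplus X)\to F$. It shows that $E+\operatorname{im}\hat\theta$ is admissible, hence equal to $E$. So $\hat\theta=\hat e\circ g$ for a unique $g$, and this equation is equivalent to $\theta=e\circ\rho(g)$. ∎

Lemma 3 says that $F\mapsto E$ is right adjoint to $\rho$, with counit $e$. By Lemma 2, it also says that the transposes of the $e_M$ form a universal balanced wedge. This proves (A). ∎

## 3. Proof of (B)

Let $(F,c)$, $E$ and $e$ be as in (B). For $g:Y\to XE$, put
$$[g]_M=(Xe_M)\circ(gM):YM\to XF(M).$$

**Lemma 4.** *The map $g\mapsto[g]$ is a bijection $\operatorname{Hom}(Y,XE)\to\operatorname{Nat}_{\mathcal V}(\rho(Y),\rho(X)\circ F)$.*

*Proof.* Since $\rho$ is monoidal, $\rho(X^*)$ is dual to $\rho(X)$, so we may bend on both sides. This turns the map into $h\mapsto e\circ\rho(h)$, from $\operatorname{Hom}(X^*Y,E)$ to $\operatorname{Nat}_{\mathcal V}(\rho(X^*Y),F)$. That map is bijective by Lemma 3. ∎

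**Definition of $\tau$.** The transformation $c_{X,-}:F\circ\rho(X)\to\rho(X)\circ F$ is $\mathcal V$-linear. Indeed, the required identity is
$$(s_{V,X}^{-1}F(M))\circ c_{XV,M}=c_{VX,M}\circ F(s_{V,X}^{-1}M),$$
which is naturality of $c$. Hence $(c_{X,M}\circ e_{XM})_M$ is $\mathcal V$-linear. By Lemma 4 it equals $[\tau_X]$ for a unique $\tau_X:EX\to XE$. This is (4).

**The centralizer condition.** Equation (1) for $\theta=e$ reads $c_{V,M}\circ e_{VM}=[s_{V,E}^{-1}]_M$. Therefore $\tau_V=s_{V,E}^{-1}$.

**$\tau$ is a half-braiding.** For $f:X\to Y$, equation (4) and the module functor axioms give
$$[\tau_Y\circ(Ef)]_M=(fF(M))\circ c_{X,M}\circ e_{XM}=[(fE)\circ\tau_X]_M,$$
$$[(X\tau_Y)\circ(\tau_XY)]_M=(Xc_{Y,M})\circ c_{X,YM}\circ e_{XYM}=[\tau_{XY}]_M,$$
and $[\tau_{\mathbf 1}]=e=[\mathrm{id}_E]$. By Lemma 4, $\tau$ is natural, multiplicative and unital.

Invertibility follows from rigidity, as usual. By multiplicativity, and naturality with respect to $\mathrm{ev}_X$ and $\mathrm{coev}_X$, the inverse of $\tau_{X^*}$ is
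$$(\mathrm{ev}_XEX^*)\circ(X^*\tau_XX^*)\circ(X^*E\,\mathrm{coev}_X).$$
Every object is isomorphic to some $X^*$. Thus $(E,\tau)\in\mathcal Z^{\mathcal V}(\mathcal C)$.

**The adjunction.** Let $(Z,t)\in\mathcal Z^{\mathcal V}(\mathcal C)$. Since $t_V=s_{V,Z}^{-1}$, the $\mathcal C$-module functor $\Phi(Z,t)$ restricts to $\rho(Z)$. So every $\mathcal C$-linear transformation $\Phi(Z,t)\to F$ equals $e\circ\rho(g)$ for a unique $g:Z\to E$. For any $g$, equation (4) shows that $e\circ\rho(g)$ is $\mathcal C$-linear exactly when
$$[\tau_X\circ(gX)]=[(Xg)\circ t_X]\qquad\text{for all }X.$$
By Lemma 4, this says that $g$ is a morphism $(Z,t)\to(E,\tau)$ in the center. Hence $\Psi$ is right adjoint to $\Phi$, with counit $e$. This proves (B). ∎

**Remark.** Our $\tau$ is the half-braiding $\sigma$ of [BMM]. That one is defined by $l^{-1}\circ\sigma_X=\bar\rho(c_{X,-})\circ r^{-1}$, where $l^{-1}$ and $r^{-1}$ are the adjuncts of $(Xe_M)_M$ and $(e_{XM})_M$ under $\rho\dashv\bar\rho$. The adjunct of this equation is (4).

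## 4. Consequences

The general applications in [BMM, §4] follow quickly.

**Corollary 5.** *The object $A=\Psi(\mathrm{Id}_{\mathcal M})$ is a commutative algebra in $\mathcal Z^{\mathcal V}(\mathcal C)$. The pair $(A,e)$ is terminal among pairs $(Z,z)$ with $Z\in\mathcal Z^{\mathcal V}(\mathcal C)$ and $z:\Phi(Z)\to\mathrm{Id}$ a $\mathcal C$-linear transformation. If $\mathcal M$ is exact and indecomposable, then $\operatorname{Hom}_{\mathcal Z(\mathcal C)}(\mathbf 1,A)=\Bbbk$.*

This terminal property characterizes the Laugwitz–Walton algebra [LW, §3.5].

*Proof.* Terminality is (B). It gives unique morphisms $u:\mathbf 1\to A$ and $m:AA\to A$ in $\mathcal Z^{\mathcal V}(\mathcal C)$ with
$$e_M\circ(uM)=\mathrm{id}_M,\qquad e_M\circ(mM)=e_M\circ(Ae_M).$$
Under $g\mapsto e\circ\rho(g)$, both sides of the associativity law become $e_M\circ(Ae_M)\circ(AAe_M)$. Both sides of each unit law become $e_M$. So $A$ is an algebra. By (4) and the naturality of $e$,
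$$e_M\circ(Ae_M)\circ(\tau_AM)=e_M\circ e_{AM}=e_M\circ(Ae_M).$$
Hence $m\circ\tau_A=m$.

Finally, $\operatorname{Hom}_{\mathcal Z(\mathcal C)}(\mathbf 1,A)=\operatorname{Nat}_{\mathcal C}(\mathrm{Id},\mathrm{Id})$. This is $\Bbbk$ for exact indecomposable $\mathcal M$, because the unit of $\mathcal C^*_{\mathcal M}$ is then simple [EGNO, §7.12]. ∎

**Corollary 6.** *The forgetful functor $U:\mathcal Z^{\mathcal V}(\mathcal C)\to\mathcal C$ is comonadic, with monoidal comonad $T(X)=\oint_{Y\in\mathcal C}YXY^*$. It is also monadic, with Hopf monad $X\mapsto{}^*T(X^*)$. Both comparison equivalences are monoidal.*

*Proof.* Take $\mathcal M=\mathcal C$, so that $\underline{\operatorname{Hom}}(Y,N)=NY^*$. The equivalence $\operatorname{End}_{\mathcal C}(\mathcal C)\simeq\mathcal C$, $F\mapsto F(\mathbf 1)$, identifies $\Phi$ with $U$. So $U$ has right adjoint $\Psi$, and $U\Psi=T$. By duality, $U$ has left adjoint $X\mapsto{}^*\Psi(X^*)$.

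Since $U$ is exact and faithful, Beck's theorem applies to both adjunctions. Since $U$ is strong monoidal, so are the comparison functors. A bimonad on a rigid category whose category of modules is rigid is a Hopf monad [BV]. ∎

In [BMM, Corollary 4.11], $T$ is called a monad and $U\dashv\Psi$ is called monadic. These should read "comonad" and "comonadic", as Example 7 shows.

## 5. The exactness clause

We now impose all the hypotheses of [BMM] on $\mathcal V$ and $G$. We consider $\bar\rho$ on the abelian category of right exact $\mathcal V$-module endofunctors, where cokernels are computed pointwise. As a right adjoint, $\bar\rho$ is left exact. It need not preserve epimorphisms, even when $\mathcal M$ is exact and indecomposable.

**Example 7.** Let $\mathcal C$ be non-semisimple, and take $\mathcal V=\mathcal Z(\mathcal C)$, $G=\mathrm{Id}$ and $\mathcal M=\mathcal C$. The Müger center of $\mathcal Z(\mathcal C)$ is trivial ([EGNO, Proposition 8.6.3] and [Sh2, Theorem 1.1]). So $\mathcal Z^{\mathcal V}(\mathcal C)=\mathrm{vect}$, and (B) gives
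$$\bar\rho(-\otimes X)=\operatorname{Hom}(\mathbf 1,X)\otimes\mathbf 1.$$
The unit object is not projective [EGNO, Corollary 4.2.13]. Hence this functor sends the projective cover of $\mathbf 1$ to the zero map into $\mathbf 1$. Thus $\bar\rho$ is not exact. Moreover $\Psi$ is not faithful, so it is not monadic.

**Example 8.** This example can be checked by hand. Suppose $\operatorname{char}\Bbbk\ne2$. Let $H_4$ be Sweedler's Hopf algebra, with grouplike $g$, with $\Delta(x)=x\otimes1+g\otimes x$, and with R-matrix $\frac12(1\otimes1+1\otimes g+g\otimes1-g\otimes g)$. Take $\mathcal V=\mathcal C=\operatorname{Rep}H_4$ and $\mathcal M=\mathrm{vect}$.

A left $H_4$-comodule $L$ gives a module functor $L\otimes-$ with $d(l\otimes v\otimes m)=l_{(-1)}v\otimes l_{(0)}\otimes m$. The $\mathcal V$-linear transformations between such functors are the comodule maps. The functor $\rho(X)$ corresponds to the coaction $y\mapsto g^i\otimes y$, where $gy=(-1)^iy$. So it is a sum of one-dimensional comodules.

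The only one-dimensional subcomodule of $L=\operatorname{span}(1,x)\subset H_4$ is $\Bbbk1$. Hence every map $\rho(X)\to L$ is killed by the epimorphism $q:L\to L/\Bbbk1$, and so $\bar\rho(q)=0$. But $L/\Bbbk1\cong\rho(\mathrm{sgn})$, where $\mathrm{sgn}$ is the sign representation, so $\bar\rho(L/\Bbbk1)\ne0$. Thus $\bar\rho$ is not exact.

For $\mathcal V=\mathcal C$, exactness of $\bar\rho$ is the notion of *full exactness* of Gainutdinov and Laugwitz [GL], up to reversing the braiding. Example 8 is their result that $\mathrm{vect}$ is not fully exact for this R-matrix.

Here is a corrected statement. Recall that $\mathcal M$ is *exact* if $QM$ is projective for every projective $Q\in\mathcal C$ and every $M\in\mathcal M$.

**Proposition 9.** *If $\bar\rho$ is exact, then $\mathcal M$ is an exact $\mathcal C$-module category. The converse holds if $\mathcal Z(\mathcal V)$ is semisimple.*

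The converse covers Shimizu's case $\mathcal V=\mathrm{vect}$. It also covers every semisimple $\mathcal V$ in characteristic zero [ENO, Theorem 2.15].

*Proof.* By adjunction, $\bar\rho$ is exact if and only if $\rho(Q)$ is projective for every projective $Q\in\mathcal C$. We use that acting by any object on a projective object gives a projective object, since the action has an exact right adjoint.

*Necessity.* Let $P$ be a projective generator of $\mathcal M$. Let $J:\mathcal M\to\mathcal V$ be right adjoint to $W\mapsto WP$. It is exact because each $WP$ is projective. As the adjoint of a module functor over a rigid category, $J$ is a module functor, and the counit $J(M)P\to M$ is $\mathcal V$-linear [DSS, §2]. The counit is epic because $P$ is a generator.

If $\rho(Q)$ is projective, the epimorphism $QJ(-)P\to\rho(Q)$ splits. Then $QM$ is a summand of the projective object $QJ(M)P$.

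*Sufficiency.* Let $\mathcal M$ be exact and $Q\in\mathcal C$ projective. We first show that $M\mapsto QM$ is projective among all right exact endofunctors. This is known (compare [Sh1]).

Write $\mathcal M=R\text{-mod}$ and $QM=B\otimes_RM$ for an $R$-bimodule $B$. This functor is exact, so $B$ is projective as a right module. Tensoring a projective bimodule resolution of $B$ with a module $S$ therefore gives a projective resolution of $QS$. Hence
$$\operatorname{Ext}^1_{R\text{-}R}(B,\operatorname{Hom}_\Bbbk(S,S'))=\operatorname{Ext}^1_R(QS,S')=0.$$
Since $\Bbbk$ is algebraically closed, every simple bimodule has the form $\operatorname{Hom}_\Bbbk(S,S')$. So $B$ is a projective bimodule.

Now apply Theorem 1 with $\mathcal V$ in place of $\mathcal C$, and the trivial monoidal category in place of $\mathcal V$. It gives a functor $\Psi_0:\operatorname{End}_{\mathcal V}(\mathcal M)\to\mathcal Z(\mathcal V)$. Choose $X$ with $X^*\cong Q$, and put $K(F)=\Psi_0(\rho(X)\circ F)$. Parts (A) and (B), followed by bending, give isomorphisms natural in $F$:
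$$\operatorname{Hom}_{\mathcal V}(W,K(F))\cong\operatorname{Nat}(\rho(QW),F),\qquad \operatorname{Hom}_{\mathcal Z(\mathcal V)}(\mathbf 1,K(F))\cong\operatorname{Nat}_{\mathcal V}(\rho(Q),F).$$

Let $\alpha$ be an epimorphism of right exact $\mathcal V$-module functors. Each $QW$ is projective in $\mathcal C$. By the first step and the first isomorphism, $\operatorname{Hom}_{\mathcal V}(W,K(\alpha))$ is surjective for all $W$. So $K(\alpha)$ is epic, and it splits in the semisimple category $\mathcal Z(\mathcal V)$. By the second isomorphism, $\operatorname{Nat}_{\mathcal V}(\rho(Q),\alpha)$ is surjective. Hence $\rho(Q)$ is projective. ∎
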